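# Singular sets of entire Monge–Ampère solutions with point masses: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge3$. We prove that a subset of $\mathbb R^n$ is the singular set of an entire convex solution of $\det D^2u=1+\sum a_q\delta_q$ with finitely many masses if and only if it is a compact polyhedron of dimension less than $n/2$. With a locally finite set of masses one obtains exactly the closed polyhedra of dimension less than $n/2$. The total mass can be arbitrarily small. This extends a theorem of Mooney and Rakshit on skeleta of convex polytopes.

## 1. Introduction

Throughout, $n\ge3$ and $Q(x)=|x|^2/2$. The Monge–Ampère measure of a convex function is $Mu(E)=|\partial u(E)|$. A *solution* is a convex function $u:\mathbb R^n\to\mathbb R$ with
$$Mu=dx+\sum_{q\in S}a_q\delta_q,\qquad a_q>0,$$
where $S$ is locally finite. The points of $S$ are the *atoms* of $u$. The *singular set* $\operatorname{Sing}u$ is the complement of the largest open set on which $u$ is smooth.

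A *polytope* is the convex hull of a nonempty finite set. A *polyhedron* is the union of a locally finite family of polytopes. It need not be convex, connected, bounded or of pure dimension.

### Previous results

Jin and Xiong [JX] classified the solutions with finitely many atoms in terms of the positions and sizes of the masses. For $n\le4$ they showed that solutions are smooth off the segments joining the atoms.

For $n=3,4$, Mooney [M] realized as singular sets the edge graph of any convex polytope and any finite union of segments issuing from one point. He also noted that other polyhedral obstacles produce further graphs [M, §5].

Mooney and Rakshit [MR, Theorem 1.1] proved, in every dimension, that the $\lceil n/2-1\rceil$-skeleton of any convex polytope is the singular set of a solution with atoms at the vertices.

More recently, Jin, Tu and Xiong [JTX2] gave a condition on the sizes and separation of the masses that forces $\operatorname{Sing}u=S$. Rakshit and Sen [RS] constructed other singular sets for a different equation, in which the singular part of $Mu$ is spread over sets of positive dimension.

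To our knowledge, the positive-dimensional singular sets previously obtained with point masses all belong to the special families of [M, MR].

### New results

We determine all possible singular sets.

**Theorem 1.** *A set $X\subset\mathbb R^n$ is the singular set of a solution if and only if it is a polyhedron of dimension less than $n/2$. It is the singular set of a solution with finitely many atoms if and only if it is, in addition, compact.*

*In either case, for every $\varepsilon>0$ the solution can be chosen so that it is differentiable at no point of $X$, and*
$$\sum_q a_q\le\varepsilon,\qquad \sup_{\mathbb R^n}|u-Q|\le\varepsilon .$$

Necessity follows quickly from theorems of Caffarelli. The new content is sufficiency. The set $X$ is realized exactly, with no deformation and no additional singular points. For example, the following are singular sets:

- every polygonal knot, link or spatial graph in $\mathbb R^3$;
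- unbounded graphs in $\mathbb R^3$, such as three rays from a point or a periodic trivalent net;
- every piecewise linearly embedded closed surface in $\mathbb R^5$;
- a homeomorphic copy of every finite simplicial complex of dimension $k<n/2$, since such a complex embeds in $\mathbb R^{2k+1}$.

The atoms in Theorem 1 are the vertices of a subdivision of $X$. Subdivision cannot be avoided in general (Section 7). We also record a class of sets for which it is unnecessary.

Let $S$ be finite, and let $g$ be the convex envelope on $\operatorname{conv}S$ of a function on $S$. The nonempty sets $\{g=L\}$, with $L\le g$ affine, are the cells of a *regular subdivision* of $\operatorname{conv}S$.

**Theorem 2.** *For every regular subdivision with vertex set $S$, there is a solution whose set of atoms is $S$ and whose singular set is the union of the cells of dimension less than $n/2$.*

The case $g=0$ is the theorem of [MR]. Theorem 2 follows by adapting their argument, and for $n=3,4$ it is anticipated by the remark in [M, §5].

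### Method

The main difficulty in Theorem 1 is to prevent singular segments from forming between different sheets of $X$ near the places where the sheets meet.

We attach the cells of $X$ one at a time, each by a small perturbation. The slopes affected by a new cell must stay away from the slopes needed by the other cells. This separation follows from a free boundary regularity statement along the creases of a polyhedral obstacle (Proposition 4.1).

The obstacle problem with point constraints and the gluing of barriers come from [MR]. The idea of separating slopes has a precursor in the disjoint caps of [M, §5].

## 2. Preliminaries

Write $d_G=\operatorname{dist}(\cdot,G)$. Faces of a polytope are nonempty and include the polytope itself. A *polyhedral function* is a maximum of finitely many affine functions. For each polytope $P$, fix a polyhedral function $m_P$ with $0\le m_P\le d_P$ and zero set $P$.

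A *subsolution* is a convex function $v$ with $Mv\ge dx$. A *contact set* of a convex function $f$ is a nonempty set $\{f=L\}$, where $L\le f$ is affine.

We use the following known facts.

**(F1)** Monge–Ampère measures converge weakly under locally uniform convergence. The problem $Mv=dx$ is solvable in a ball with any continuous boundary data. If $Mv\ge Mv'$ in a bounded convex domain and $v\le v'$ on its boundary, then $v\le v'$ inside. See [F].

**(F2)** The absolutely continuous part of $Mv$ has density $\det D^2v$, where $D^2v$ is the almost everywhere defined Hessian [Mc, §4]. So a convex $v$ is a subsolution exactly when $\det D^2v\ge1$ a.e. Consequently, subsolutions are preserved by finite maxima, convex combinations and addition of convex functions.

**(F3)** Suppose $Mv=dx$ in an open set $U$. A contact set with more than one point has no extreme point in $U$ [C1]. If $v$ is strictly convex in $U$, it is smooth there [F].

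**(F4)** Contact sets of subsolutions have dimension less than $n/2$ [C2].

**(F5)** Let $C$ be a polytope or $\mathbb R^n$. If a polyhedral function $g$ attains its minimum over $C$ exactly on $H\neq\emptyset$, then $g\ge\min_Cg+c\,d_H$ on $C$ for some $c>0$ [H].

We also use an elementary observation.

**(F6)** If a convex function is affine on a polytope $H$, then each of its contact sets meets $H$ in a face of $H$ or not at all.

### Sharp minima

Let $C$ be convex and $H\subset C$ a polytope. A function $f$ has a *sharp minimum on $C$ along $H$*, with constant $c>0$, if $f$ equals a constant $m$ on $H$ and $f\ge m+c\,d_H$ on $C$.

A contact set $G$ of a convex function $f$ is *$c$-stable* if it is a polytope and, for some affine $L$,
$$f=L\ \text{ on }G,\qquad f\ge L+c\,d_G\ \text{ on }\mathbb R^n .$$
It is *stable* if this holds for some $c>0$. By convexity it suffices to check the inequality near $G$. If $G$ is stable and $\dim G<n$, then $f$ is differentiable at no point of $G$.

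**Lemma 2.1.** *Let $f$ have a sharp minimum on $C$ along $H$, with constant $c$. Let $\chi$ be $(c/2)$-Lipschitz on $C$ and affine on $H$. Suppose $\tilde f\ge f+\chi$ on $C$, with equality on $H$. Then $\tilde f$ has a sharp minimum on $C$ along the face $H'$ of $H$ on which $\chi|_H$ is minimal.*

*Proof.* Let $p$ be the point of $H$ nearest to $x\in C$. By (F5),
$$\tilde f(x)\ge m+\chi(p)+\tfrac c2d_H(x)\ge m+\min_H\chi+c'd_{H'}(p)+\tfrac c2d_H(x).$$
Now use $d_{H'}(x)\le d_H(x)+d_{H'}(p)$. ∎

Taking $\chi$ small and linear shows that **every face of a stable contact set is a stable contact set**.

### The structure of singular sets

Call a contact set of a solution *singular* if it contains an atom.

**Lemma 2.2.** *The singular contact sets of a solution $u$ form a locally finite family of polytopes of dimension less than $n/2$. Their vertices are atoms, and their union is $\operatorname{Sing}u$. Every other contact set is a single point outside $\operatorname{Sing}u$.*

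*Proof.* No contact set $\{u=L\}$ contains a ray. Otherwise the open convex set $\{u<L+1\}$ would contain ellipsoids of arbitrarily large volume. On such an ellipsoid, compare $u-L$ with the convex quadratic that has Hessian determinant $1$ and boundary value $1$. For large volume this gives $u-L<0$ at the center, which is impossible.

It follows that the union of all contact sets meeting a given compact set is bounded. Indeed, their supporting affine functions form a compact family, so otherwise a limiting contact set would contain a ray.

By (F3), a contact set with more than one point has only atoms as extreme points. Together with (F4), this proves the assertions about vertices, dimension and local finiteness.

Let $\Sigma$ be the union of the singular contact sets; it is closed. Any other contact set is a point $x$ that is not an atom. If $x$ belonged to a singular contact set, it would be a vertex of it by (F6), and hence an atom. So $x\notin\Sigma$.

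By (F3), $u$ is smooth off $\Sigma$. A point of $\Sigma$ is an atom or lies on a segment where $u$ is affine, so $u$ is not smooth near it. ∎

This proves necessity in Theorem 1. It also shows that stable contact sets of solutions are singular.

## 3. Subsolutions and envelopes

Let $\mathcal U$ be the class of subsolutions $v$ on $\mathbb R^n$ such that $v\le Q$ and $Q-v$ is bounded. For $v\in\mathcal U$ and a finite set $A$, put
$$E_Av=\sup\{v'\in\mathcal U:\ v'\le v\text{ on }A\}.$$

**Lemma 3.1.** *The function $u=E_Av$ belongs to $\mathcal U$ and is a solution whose atoms lie in $A$. Moreover $u\ge v$, $u=v$ on $A$, and $u=E_Au$.*

*Proof.* The competing class contains $v$ and is closed under maxima. Using a countable dense set of points, we find an increasing sequence of competitors converging locally uniformly to $u$. Thus $u\in\mathcal U$, and the last three assertions follow.

Let $B$ be a ball whose closure misses $A$. Replace $u$ in $B$ by the function $u'$ with $Mu'=dx$ and the same boundary values. By comparison, $u\le u'\le Q$ in $B$. The modified function is continuous and has a local supporting affine function at each point, so it is convex. By (F2) it is a competitor. Hence $u=u'$ in $B$, and $Mu=dx$ off $A$. ∎

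We recall the Pogorelov-type barriers of [C2]. Let $\sigma$ be a polytope of dimension $k<n/2$, and let $\gamma=2-2k/n>1$. On any given ball there is a subsolution $b_\sigma$ with
$$0\le b_\sigma\le C\,d_\sigma^{\,\gamma}.\tag{3.1}$$

To see this, take orthonormal coordinates $(t,z)\in\mathbb R^k\times\mathbb R^{n-k}$ with $\sigma\subset\{z=0\}$, and let $f=1+\alpha|t|^2$. For $z\ne0$,
$$\det D^2(|z|^\gamma f)=(\gamma f)^{n-k-1}(2\alpha)^k\gamma\,\big[(\gamma-1)f-2\gamma\alpha|t|^2\big].$$
For small $\alpha>0$, on the given ball, this Hessian is positive definite and its determinant has a positive lower bound. Take $b_\sigma$ to be a large multiple of $|z|^\gamma f$.

**Lemma 3.2.** *Let $\sigma_1,\dots,\sigma_m$ be stable contact sets of a convex function $\phi:\mathbb R^n\to\mathbb R$, each of dimension less than $n/2$. Then they are stable contact sets of some $\Phi\in\mathcal U$ with $\Phi\le Q-1$. On their union, $\Phi=T\phi-C$ for constants $T>0$ and $C$.*

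*Proof.* Write $\phi\ge L_j+c\,d_{\sigma_j}$, with equality on $\sigma_j$. Choose $R$ with $\bigcup\sigma_j\subset B_R$, and take the barriers (3.1) on $B_{R+2}$. For large $T$, the subsolution
$$\Phi_0=\max_j\,(TL_j+d_{\sigma_j}+b_{\sigma_j})$$
is at most $T\phi$ on $B_{R+2}$. Hence $\Phi_0=TL_j=T\phi$ on $\sigma_j$, and $\Phi_0\ge TL_j+d_{\sigma_j}$.

Since $n\ge3$, the radial function
$$W(x)=Q(x)-\int_{|x|}^\infty\big((r^n+a^n)^{1/n}-r\big)\,dr$$
belongs to $\mathcal U$. Its radial derivative is at least $a$. Take $a>\operatorname{osc}_{B_{R+1}}\Phi_0$. Then there is a constant $C_0$ with $\Phi_0-C_0>W$ on $B_R$ and $\Phi_0-C_0<W$ on $\partial B_{R+1}$.

Use $\max(\Phi_0-C_0,W)$ inside $B_{R+1}$ and $W$ outside. Subtracting a large constant gives $\Phi$. ∎

**Proof of Theorem 2.** Let $P=\operatorname{conv}S$. Write each cell as $\sigma=\{g=L_\sigma\}$, and set $\phi=\max_\sigma L_\sigma+m_P$. Then $\phi=g$ on $P$, and each cell is a stable contact set of $\phi$ by (F5).

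Apply Lemma 3.2 to the cells of dimension less than $n/2$, and put $u=E_S\Phi$. We have $u\ge\Phi$, with equality on $S$, and hence by convexity on each of these cells. So they are stable contact sets of $u$. In particular, every point of $S$ is an atom.

Conversely, let $\{u=L\}$ be a singular contact set. Then $L\le Tg-C$ on $S$, and by Lemma 2.2 the contact set is the convex hull of the points of $S$ where equality holds. It is therefore a cell, of dimension less than $n/2$. ∎

Next we put an arbitrary polyhedron in a form to which Lemma 3.2 applies. A *complex* is a locally finite family of polytopes, called cells, which is closed under taking faces and in which any two cells meet in a common face or not at all.

**Lemma 3.3.** *Every polyhedron $X$ is the union of a complex $\mathcal K$ whose cells are stable contact sets of a single convex function $\phi$.*

*Proof.* Write $X$ as a locally finite union of polytopes $P_i$, and let $R_i=d_{P_i}(0)$. If $R_i=0$, put $\ell_i=0$. Otherwise put $\ell_i(x)=\nu_i\cdot x-R_i/2$, where $R_i\nu_i$ is the point of $P_i$ nearest to $0$. In both cases $\ell_i\ge0$ on $P_i$.

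For $\epsilon_i>0$, the function
$$\phi_i=\max(0,\ \ell_i+\epsilon_im_{P_i})$$
has the contact set $\{\phi_i=\ell_i\}=P_i$. Choose $\epsilon_i$ so small that $\phi_i=0$ on $B_{R_i/4}$. Then $\phi=\sum\phi_i$ agrees with a polyhedral function on each ball.

Let $\mathcal K$ consist of the contact sets of $\phi$ that lie in some $P_i$. These are polytopes, finitely many for each $i$, and they are stable by (F5). They form a complex by Lemma 2.1 and (F6).

Finally, let $x\in P_i$. Adding $\ell_i$ to a supporting function of $\phi-\phi_i$ at $x$ gives a contact set of $\phi$ that contains $x$ and lies in $P_i$. So $\mathcal K$ covers $X$. ∎

## 4. Subdifferentials have no corners

Let $u\in\mathcal U$ be a solution with finitely many atoms. Its Legendre transform $w$ is finite and coercive. For $y\in\mathbb R^n$ put
$$u^y(x)=u(x)-x\cdot y+w(y)\ge0,\qquad G_y=\{u^y=0\}=\partial w(y).$$
Thus $G_y$ is the contact set with slope $y$. If $y_i\to y$, then all limit points of the sets $G_{y_i}$ lie in $G_y$.

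**Proposition 4.1.** *Let $G$ be a stable contact set of $u$, and let $p$ be in its relative interior. Put*
$$Z=(G-p)^\perp,\qquad K=\partial u(p)=\{y:G\subset G_y\}.$$
*Let $y_0$ be an extreme point of $K$ with $G_{y_0}=G$. Then there is at most one unit vector $e\in Z$ such that $e\cdot(y-y_0)\le0$ for all $y\in K$.*

When $G$ is a point, this concerns the obstacle problem with a linear obstacle, for which there is a much finer regularity theory [S, HTW, JTX1]. We need the statement on creases of a polyhedral obstacle. The proof views the graph of $w$ sideways, a device from Savin's work on this problem [S]. It also uses the inward shift familiar from state-constraint problems.

*Proof.* **Step 1: normalization.** Translate and subtract an affine function so that $p=0$, $y_0=0$, $u\ge0$ and $G=\{u=0\}$. Put $\psi(y)=\max_{x\in G}x\cdot y$. Then
$$w\ge\psi\ge0,\qquad K=\{w=0\}\subset Z,$$
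and $\psi$ is invariant under translations by $Z$.

By stability, $u(x)\ge y_*\cdot x+c\,d_G(x)$ for some $y_*\in K$. Suppose $|y-y_*|\le c$, and let $\bar x\in G$ be nearest to $x$. Then
$$x\cdot y-u(x)\le (y-y_*)\cdot x-c|x-\bar x|\le(y-y_*)\cdot\bar x=y\cdot\bar x .$$
Therefore
$$w=\psi\quad\text{on }\overline B_c(y_*).\tag{4.1}$$

So $y_*$ is interior to $K$ relative to $Z$, and hence $y_*\ne0$. Rotate so that $y_*=-ae_n$ with $a>0$. Since $\dim Z\ge2$, we may also take $e_1$ to be any prescribed unit vector of $Z$ orthogonal to $e_n$. Write $y=(y',y_n)$. The function $\psi=\psi(y')$ is independent of $y_1$ and $y_n$.

On the segment $[y_*,0]$ we have $G_y=G$. This segment therefore has a compact neighborhood $N$ such that, for $y\in N$, every atom in $G_y$ belongs to $G$. For $y\in N$, Lemma 2.2 gives two cases.

- If $w(y)=\psi(y)$, then $G_y$ meets $G$. So it is singular, and $G_y\subset G\subset e_n^\perp$.
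- If $w(y)>\psi(y)$, then $G_y$ misses $G$. So it is a point near which $u$ is smooth. Hence $w$ is smooth near $y$, with $\det D^2w=1$.

By compactness, it follows that
$$\partial_nw(y)\to0\quad\text{uniformly for }y\in N\text{ as }w(y)-\psi(y)\downarrow0.\tag{4.2}$$

**Step 2: the sideways graph.** For $\xi=(y',s)$ with $|y'|\le c$ and $s\ge\psi(y')$, define
$$h(\xi)=\max\{y_n:w(y',y_n)\le s\}.$$
By (4.1), $h\ge-a$. The function $h$ is locally bounded, concave, upper semicontinuous and nondecreasing in $s$. In particular, it is continuous in $s$. Also $w(y',h(\xi))=s$, and $h(0)=0$ because $0$ is extreme in $K$.

Let $\Omega_r=\{\xi:|\xi|\le r,\ s\ge\psi(y')\}$. By upper semicontinuity at $0$, we can fix $r>0$ with $3r<\min(a,c)$ such that $(y',h(\xi))\in N$ for all $\xi\in\Omega_{3r}$.

Suppose $\xi\in\Omega_{3r}$ and $s>\psi(y')$. Since $w(y',-a)=\psi(y')<s$, convexity gives $\partial_nw>0$ at $(y',h(\xi))$. Thus $h$ is smooth near $\xi$, and $h_s=1/\partial_nw>0$. Computing the Gauss curvature of the same hypersurface in its two graph representations gives
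$$\det(-D^2h)=h_s^{\,n+2}.\tag{4.3}$$
By (4.2),
$$h_s\to+\infty\quad\text{uniformly in }\Omega_{3r}\text{ as }s-\psi(y')\downarrow0.\tag{4.4}$$

For $0<t<r$ put
$$\bar h(y',s)=\tfrac12\big(h(y'+te_1,s)+h(y'-te_1,s)\big).$$
Since $h$ is bounded and concave on $\Omega_{3r}$, there is $\Lambda>0$, independent of $t$, with
$$0\le h-\bar h\le\Lambda t\quad\text{on }\Omega_r.\tag{4.5}$$
The function $\det^{1/n}$ is concave on positive matrices, and $z\mapsto z^{(n+2)/n}$ is convex. So (4.3) gives
$$\det(-D^2\bar h)\ge\bar h_s^{\,n+2}\quad\text{on }\Omega_{2r}\cap\{s>\psi\}.\tag{4.6}$$
We will show that $\bar h(0)=o(t)$.

**Step 3: an affine cutoff.** Consider the compact convex set
$$\mathcal E=\{Y=(y,s):s\ge w(y),\ |Y|\le r\}.$$
Since $w\ge0$ and $0$ is extreme in $\{w=0\}$, the origin is extreme in $\mathcal E$. Hence the convex hull of $\{(Y,-|Y|):Y\in\mathcal E\}$, which is compact, has $(0,0)$ as its only point over $Y=0$.

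Fix $0<\theta<r/2$, and strictly separate $(0,-\theta)$ from this hull. We obtain an affine function $\eta(y,s)$ with
$$\eta(Y)\le-|Y|\ \text{ on }\mathcal E,\qquad\eta(0)\ge-\theta .$$
Let $\eta_n$ and $\eta_s$ be its constant derivatives in $y_n$ and $s$. Since $(-re_n,0)\in\mathcal E$, we have $\eta_n\ge1/2$.

**Step 4: the maximum principle.** Let $0<\mu<r$ and $\kappa=\Lambda t/r$. The continuous function
$$\Psi(y,s)=y_n-\bar h(y',s+\mu)+\kappa\,\eta(y,s)$$
attains its maximum on $\mathcal E$ at some point $Y=(y,s)$. Put $\xi=(y',s)$. Since $y_n\le h(\xi)$ and $\bar h$ is nondecreasing in $s$,
$$\Psi(Y)\le(h-\bar h)(\xi)-\kappa|Y|.\tag{4.7}$$
We claim that $\Psi(Y)\le C_\theta t^2$, with $C_\theta\ge 0$ independent of $t$ and $\mu$. If $|Y|=r$, this follows from (4.5) and (4.7).

Suppose $|Y|<r$. Since $\Psi$ is strictly increasing in $y_n$, we have $y_n=h(\xi)$.

Moreover $s>\psi(y')$. Otherwise, increase $s$ slightly while staying on the graph $y_n=h(y',s)$. The shifted function $\bar h(y',s+\mu)$ is smooth there, so (4.4) shows that $\Psi$ increases, a contradiction.

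Thus the restriction of $\Psi$ to this graph is smooth near $\xi$ and has a local maximum at $\xi$. With $\omega=\kappa\eta_n>0$, we get
$$(1+\omega)h_s+\kappa\eta_s=\bar h_s,\qquad -(1+\omega)D^2h\ge-D^2\bar h\ge 0 .$$
Here the derivatives of $h$ are taken at $\xi$, and those of $\bar h$ at $(y',s+\mu)$. By (4.3) and (4.6),
$$(1+\omega)h_s+\kappa\eta_s\le(1+\omega)^{n/(n+2)}h_s\le\Big(1+\frac{n\omega}{n+2}\Big)h_s .$$
It follows that
$$h_s(\xi)\le\frac{(n+2)|\eta_s|}{2\eta_n}.$$
This bound is independent of $t$ and $\mu$. By (4.4), $s-\psi(y')\ge c_\theta>0$.

The function $h$ is smooth near the compact set $\Omega_{2r}\cap\{s-\psi\ge c_\theta\}$. This set contains the segment with endpoints $(y'\pm te_1,s)$. Hence $(h-\bar h)(\xi)\le C_\theta t^2$, and the claim follows from (4.7).

**Step 5: conclusion.** We now have $\Psi(0)\le C_\theta t^2$. Letting $\mu\downarrow0$ gives
$$0\le-\bar h(0)\le\Lambda\theta t/r+C_\theta t^2 .$$
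Divide by $t$, let $t\downarrow0$, and then let $\theta\downarrow0$. This shows that the concave function $t\mapsto h(te_1,0)$ is differentiable at $0$. Call its derivative $\lambda$.

Let $e$ be as in the statement. For small $|t|$ the points $te_1+h(te_1,0)e_n$ lie in $K$. Therefore $e\cdot e_1=-\lambda\,e\cdot e_n$. Also $e\cdot e_n\ge0$, since $y_*\in K$. As $e_1$ was an arbitrary unit vector of $Z\cap e_n^\perp$, these relations determine the unit vector $e$. ∎

## 5. Attaching one cell

Fix a polyhedron $X$ of dimension less than $n/2$, and a complex $\mathcal K$ as in Lemma 3.3.

Let $u\in\mathcal U$ be a solution with finitely many atoms, and let $\rho\in\mathcal K$. The set $\partial u(\rho)=\{y:G_y\cap\rho\ne\emptyset\}$ is compact. Call $y\in\partial u(\rho)$ *sharp on $\rho$* if $G_y$ is singular and $u^y$ has a sharp minimum on $\rho$ along $G_y\cap\rho$.

By Lemmas 2.1 and 2.2, sharpness is a relatively open condition in $\partial u(\rho)$. Hence
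$$D_\rho(u)=\{y\in\partial u(\rho):y\text{ is not sharp on }\rho\}$$
is compact.

Let $\mathcal L\subset\mathcal K$ be a finite subcomplex with union $\Sigma$. We say that $u$ is *adapted to $\mathcal L$* if the following hold.

- **(A1)** $\operatorname{Sing}u=\Sigma$, and $u=E_Au$ for some finite set $A\subset\Sigma$.
- **(A2)** Every singular contact set of $u$ is stable and lies in a cell of $\mathcal L$.
- **(A3)** For every $\rho\in\mathcal K$ and every $y\in D_\rho(u)$, we have $G_y\subset\rho$.

Note that (A3) also concerns cells not yet attached. The function $Q$ is adapted to the empty complex, since its contact sets are points.

For the rest of this section, $u$ is adapted to $\mathcal L$, and $\tau\in\mathcal K\setminus\mathcal L$ is a cell all of whose proper faces lie in $\mathcal L$. Thus $\tau\cap\Sigma=\partial\tau$, the relative boundary of $\tau$, which is empty if $\tau$ is a point.

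**Proposition 5.1.** *For $0<s<1$ there are finite sets $A_s$ with $A\subset A_s\subset A\cup\tau$, and solutions $u_s=E_{A_s}u_s\in\mathcal U$, such that:*

1. *$\sup|u_s-u|\le Cs$, with $C$ independent of $s$;*
2. *every $c$-stable contact set of $u$ is a $(1-s)c$-stable contact set of $u_s$;*
3. *for all sufficiently small $s$, $u_s$ is adapted to $\mathcal L\cup\{\tau\}$.*

### 5.1. Separation of slopes

**Lemma 5.2.** *If $\rho\in\mathcal K$ and $\tau\not\subset\rho$, then $D_\tau(u)\cap D_\rho(u)=\emptyset$.*

*Proof.* Suppose not, and choose $y$ of maximal norm in this compact set. Put $G=G_y$. By (A3),
$$G\subset\tau\cap\rho\subset\partial\tau\subset\Sigma.$$
So $G$ is singular, and it is stable by (A2). Let $p,Z,K$ be as in Proposition 4.1. For $\tilde y\in K$ and $q\in G$ we have
$$u^{\tilde y}(x)=u^y(x)-(\tilde y-y)\cdot(x-q).\tag{5.1}$$
In particular $K-y\subset Z$.

*The point $y$ is extreme in $K$.* Suppose $y\pm2\zeta\in K$. Then (5.1) gives $|\zeta\cdot(x-p)|\le u^y(x)/2$, so
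$$\tfrac12u^y\le u^{y\pm\zeta}\le\tfrac32u^y .$$
Both $y+\zeta$ and $y-\zeta$ then lie in $D_\tau(u)\cap D_\rho(u)$. Maximality of $|y|$ forces $\zeta=0$.

*There is a normal to $K$ at $y$ that points into $\tau$.* Since $y$ is not sharp on $\tau$, there are points $x_i\in\tau\setminus G$ with $u^y(x_i)/d_G(x_i)\to0$. Let $q_i\in G$ be nearest to $x_i$. Along a subsequence,
$$(x_i-q_i)/|x_i-q_i|\to\bar e.$$
Apply (5.1) with $x=x_i$ and $q=q_i$, and divide by $d_G(x_i)$. In the limit,
$$(\tilde y-y)\cdot\bar e\le0\quad\text{for all }\tilde y\in K.$$
The inequality is strict for a slope $\tilde y$ with $u^{\tilde y}\ge c\,d_G$, and such a slope exists by stability. So the orthogonal projection of $\bar e$ to $Z$ is nonzero. Let $e$ be its normalization. Then $e\cdot(\tilde y-y)\le0$ on $K$.

The cone $\{\lambda(x-p):x\in\tau,\ \lambda\ge0\}$ is closed and convex. It contains $Z^\perp$, because $p$ is in the relative interior of $G\subset\tau$. It therefore contains $x_i-q_i$, then $\bar e$, and then $e$. Thus $p+te\in\tau$ for small $t\ge0$.

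*Conclusion.* The same argument applies to $\rho$, and by Proposition 4.1 it produces the same vector $e$. Hence $p+te\in\tau\cap\rho\subset\Sigma$ for small $t\ge0$.

Since $\Sigma$ is a finite union of contact sets, $t\mapsto u(p+te)$ is affine on some interval $[0,t_0]$ with $t_0>0$. Its slope is $\max_{\tilde y\in K}\tilde y\cdot e=y\cdot e$. Therefore $p+t_0e\in G_y=G$. This is impossible, as $e$ is a unit vector orthogonal to $G-p$. ∎

### 5.2. Construction of $u_s$

Apply Lemma 3.2 to the cells of $\mathcal L\cup\{\tau\}$ to obtain $\Phi$. Write $\Phi\ge L_\tau+c_0d_\tau$, with equality on $\tau$. Fix $s\in(0,1)$ and put
$$v=(1-s)u+s\Phi\in\mathcal U,\qquad\kappa=sc_0/3 .$$
Then $v\le Q-s$.

By (A2), each $c$-stable contact set of $u$ lies in a contact set of $\Phi$. It is therefore a $(1-s)c$-stable contact set of $v$.

Take $b_\tau$ from (3.1) on an open ball containing $\tau$. Choose $r>0$ so small that $N=\{d_\tau\le r\}$ lies in this ball, $N\cap A\subset\tau$, and $b_\tau\le\kappa d_\tau$ on $N$. Then fix
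$$0<\delta<\min(\kappa r,s).$$

**Interpolation on $\tau$.** Let $B\subset\tau$ be a finite set containing $A\cap\tau$ and the vertices of a fine triangulation of $\tau$. Let $g$ be the convex envelope on $\tau$ of $v|_B$. If the triangulation is fine enough, then
$$v\le g\le v+\delta\ \text{ on }\tau,\qquad g=v\ \text{ on }B.$$

We also have $g=v$ on $\partial\tau$. Indeed, a point of $\partial\tau$ lies in a singular contact set $G$ of $u$, and $G\subset\sigma$ for some $\sigma\in\mathcal L$. Since $\sigma\cap\tau$ is a face of $\sigma$, the set $G\cap\tau$ is a face of $G$. Its vertices lie in $A\cap\tau\subset B$, and $v$ is affine on it. So $g\le v$ there.

The cell $\tau$ is covered by finitely many polytopes $F=\{g=\lambda_F\}$ of the same dimension as $\tau$, where the $\lambda_F$ are affine on $\tau$ and $g=\max_F\lambda_F$.

The function $v-\lambda_F$ is at most $0$ on $F$, at least $0$ on $\partial\tau$, and at least $-\delta$ on $\tau$. Hence it attains its minimum over $\tau$ at a relative interior point $x_F$, with value $-\delta_F\in[-\delta,0]$.

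Since $x_F\notin\Sigma$, the function $u$ is smooth near $x_F$. Let $\ell_F$ be its tangent affine function there, and define on $\mathbb R^n$
$$L_F=(1-s)\ell_F+sL_\tau+\delta_F .$$
On $\tau$, both $L_F-\delta_F$ and $\lambda_F-\delta_F$ are tangent to $v|_\tau$ at $x_F$. Consequently
$$L_F=\lambda_F\ \text{ on }\tau,\qquad v\ge L_F+3\kappa d_\tau-\delta\ \text{ on }\mathbb R^n.\tag{5.2}$$

**Gluing.** On $N$ consider the subsolution
$$\beta=\max_FL_F+\kappa d_\tau+b_\tau .$$
By (5.2), $\beta=g$ on $\tau$ and $\beta\le v+\delta-\kappa d_\tau$. In particular $\beta\le Q$ on $N$, and $\beta<v$ near $\partial N$.

Let $\hat v=\max(v,\beta)$ in $N$ and $\hat v=v$ elsewhere. Then $\hat v\in\mathcal U$, and $\hat v=v$ on $A_s:=A\cup B$. Define
$$u_s=E_{A_s}v.$$
We have $u_s\ge\hat v$. On the other hand $u_s=v$ on $A_s$, so convexity gives $u_s\le g$ on $\tau$ and $u_s\le v$ on $\Sigma$. Thus $u_s=g$ on $\tau$, and
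$$u_s\ge u+s(\Phi-u)\ \text{ on }\mathbb R^n,\quad\text{with equality on }\Sigma.\tag{5.3}$$
This proves part 2 of Proposition 5.1.

For part 1, let $C=\sup|\Phi-u|$. The function $u_s-Cs$ belongs to $\mathcal U$ and is at most $u$ on $A$. So $u_s-Cs\le E_Au=u$. The bound $u_s\ge u-Cs$ follows from (5.3).

Finally, for each $F$ we have $u_s=L_F$ on $F$, and on $N$
$$u_s-L_F\ge\max_{F'}L_{F'}-L_F+\kappa m_\tau .$$
The right side is a nonnegative polyhedral function with zero set $F$. By (F5), $F$ is a stable contact set of $u_s$.

Any contact set of $u_s$ contained in $\tau$ lies in some $F$: choose $F$ containing one of its relative interior points. It is then a face of $F$ by (F6). We have shown:
$$\Sigma\cup\tau\subset\operatorname{Sing}u_s,\ \text{ and every contact set of }u_s\text{ contained in }\tau\text{ is stable.}\tag{5.4}$$

### 5.3. No unwanted singularities

It remains to prove part 3. We argue by compactness.

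Let $s_i\to0$, and let $G_i$ be a singular contact set of $u_{s_i}$, with slope $y_i$. Its vertices lie in $A\cup\tau$. So the sets $G_i$ and the slopes $y_i$ are uniformly bounded, and we may assume $y_i\to y$.

The notation $G_y$ continues to refer to $u$. By part 1, all limit points of the $G_i$ lie in $G_y$. Since $A$ is finite,
$$G_i\cap A\subset G_y\quad\text{for large }i.\tag{5.5}$$

**Claim 1.** *Suppose $y$ is sharp on $\rho\in\mathcal K$ for $u$. Then for all large $i$ with $G_i\cap\rho\neq\emptyset$, the slope $y_i$ is sharp on $\rho$ for $u_{s_i}$, and $G_i\cap\rho\subset G_y\subset\Sigma$.*

To prove this, apply Lemma 2.1 on $\rho$ with $H=G_y\cap\rho$ and
$$f=u-y\cdot x,\qquad\tilde f=u_{s_i}-y_i\cdot x,\qquad\chi=s_i(\Phi-u)-(y_i-y)\cdot x .$$
The Lipschitz constant of $\chi$ on $\rho$ tends to zero, and $\chi$ is affine on $H$ by (A2). The remaining hypothesis is (5.3). So $\tilde f$ has a sharp minimum on $\rho$ along a face of $H$. If $G_i$ meets $\rho$, this face is $G_i\cap\rho$. This proves Claim 1.

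**Claim 2.** *For large $i$:*

- *if $y\in D_\tau(u)$, then $G_i\subset\tau$;*
- *if $y\notin D_\tau(u)$, then $G_y$ is singular and $G_i\subset G_y$.*

In the first case, (A3) gives $G_y\subset\tau$. By (5.5), all vertices of $G_i$ lie in $\tau$.

In the second case, either $G_y$ misses $\tau$ or $y$ is sharp on $\tau$. If $G_y$ misses $\tau$, then so does $G_i$ for large $i$. If $y$ is sharp on $\tau$, then $G_i\cap\tau\subset G_y\cap\Sigma$ by Claim 1. In both situations, (5.5) shows that all vertices of $G_i$ lie in $G_y\cap\Sigma$. This proves Claim 2.

**Verification of (A1) and (A2).** Claim 2 applies to a subsequence of any sequence as above. Hence, for all small $s$, each singular contact set of $u_s$ lies in $\tau$ or in a singular contact set $G$ of $u$.

In the first case it is stable by (5.4). In the second case, $G$ is a stable contact set of $u_s$ by part 2. The set in question is then a face of $G$, so it is stable and lies in a cell of $\mathcal L$. Together with (5.4), this gives (A1) and (A2) for $\mathcal L\cup\{\tau\}$.

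**Verification of (A3).** Suppose (A3) fails along a sequence $s_i\to0$. Then there are cells $\rho_i$ and slopes $y_i\in D_{\rho_i}(u_{s_i})$ whose contact sets $G_i$ meet $\rho_i$ but are not contained in it.

Each $G_i$ has more than one point, so it is singular. The cells $\rho_i$ therefore meet the compact set $\operatorname{conv}(A\cup\tau)$. Passing to a subsequence, we may assume $\rho_i=\rho$ and $y_i\to y$.

The set $G_y$ meets $\rho$. By Claim 1, $y$ is not sharp on $\rho$ for $u$. Thus $y\in D_\rho(u)$, and (A3) for $u$ gives $G_y\subset\rho$.

In particular $G_i\not\subset G_y$. By Claim 2, $y\in D_\tau(u)$ and $G_i\subset\tau$ for large $i$. Since $G_i\not\subset\rho$, we have $\tau\not\subset\rho$. But $y\in D_\tau(u)\cap D_\rho(u)$, contradicting Lemma 5.2.

This completes the proof of Proposition 5.1. ∎

## 6. Proof of Theorem 1

Necessity was proved in Lemma 2.2. For sufficiency, list the cells $\tau_1,\tau_2,\dots$ of $\mathcal K$ so that each comes after its proper faces.

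Start with $U_0=Q$ and $A_0=\emptyset$. Apply Proposition 5.1 repeatedly, with small parameters $s_i\le2^{-i}$. This gives solutions $U_i=E_{A_i}U_i$ adapted to $\{\tau_1,\dots,\tau_i\}$, with
$$A_{i-1}\subset A_i\subset A_{i-1}\cup\tau_i.$$
We impose two further smallness conditions on the $s_i$.

First, we keep the total mass of $MU_i-dx$ strictly below $\varepsilon$. This is possible by weak continuity: in Proposition 5.1, $u_s\to u$ uniformly and all atoms stay in a fixed compact set.

Second, suppose $B\subset A_j$ and $\operatorname{conv}B\not\subset X$. Then $U_j$ is not affine on $\operatorname{conv}B$. Otherwise a supporting function at a relative interior point would place $\operatorname{conv}B$ in a singular contact set of $U_j$, and hence in $X$. There are finitely many such $B$. So there is $\varepsilon_j>0$ such that no function at uniform distance at most $\varepsilon_j$ from $U_j$ is affine on any of these convex hulls. We require
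$$\sup|U_i-U_{i-1}|\le2^{-i}\min(\varepsilon,\varepsilon_0,\dots,\varepsilon_{i-1}).$$

**Compact $X$.** The process stops after finitely many steps. The last function has finitely many atoms and singular set $X$, and it satisfies both bounds. Its singular contact sets are stable, so it is differentiable at no point of $X$.

**Noncompact $X$.** The $U_i$ converge uniformly to a convex function $u$ with $|u-Q|\le\varepsilon$ and $|u-U_j|\le\varepsilon_j$ for all $j$.

The set $A_\infty=\bigcup A_i$ is locally finite, because $\mathcal K$ is. By (F1), $Mu-dx$ is a nonnegative measure supported on $A_\infty$, of total mass at most $\varepsilon$. So $u$ is a solution.

Each singular contact set of $u$ has the form $\operatorname{conv}B$, with $B\subset A_j$ for some $j$. By the choice of $\varepsilon_j$, it lies in $X$. Hence $\operatorname{Sing}u\subset X$.

Conversely, each $x\in X$ lies in a $c$-stable contact set $G$ of some $U_j$, for some $c>0$. By part 2 of Proposition 5.1, $G$ is a $c'$-stable contact set of every $U_i$ with $i\ge j$, where
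$$c'=c\prod_{i\ge1}(1-2^{-i})>0.$$
Passing to a convergent subsequence of the supporting affine functions shows that $G$ is a stable contact set of $u$. So $u$ is not differentiable at $x$. ∎

## 7. Subdivision is necessary

*There are three disjoint segments whose union is not the singular set of any solution with atoms only at the six endpoints.*

Let $p_1,p_2,p_3$ be the vertices of a triangle in a two-plane $\Pi$, with indices taken modulo $3$. For $0<\delta<1$, the segments
$$I_j=\{p_j+t(p_{j+1}-p_j):\delta\le t\le2\}$$
are pairwise disjoint. Suppose such solutions exist for a sequence $\delta\to0$.

By Lemma 2.2, each $I_j$ is a contact set $\{u=L_j\}$. So $L_j-L_{j+1}$ is positive on $I_j$ and negative on $I_{j+1}$. Let $f_j$ be its restriction to $\Pi$, normalized to have unit gradient. The $f_j$ are linearly dependent, since the three differences sum to zero.

The point $p_{j+1}$ is interior to $I_j$ and lies within $O(\delta)$ of $I_{j+1}$. Any limit of $f_j$ therefore vanishes at $p_{j+1}$ and is nonnegative on the limiting segment. So it vanishes on the whole line through $p_j$ and $p_{j+1}$.

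Three nonzero affine functions on $\Pi$ vanishing on the three sides of a triangle are linearly independent. This contradicts the dependence of the $f_j$.

By Theorem 1, the union of these segments is nevertheless a singular set once finitely many further atoms are allowed on them.

## References

[C1] L. A. Caffarelli, *A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity*, Ann. of Math. 131 (1990), 129–134.

[C2] L. A. Caffarelli, *A note on the degeneracy of convex solutions to Monge Ampère equation*, Comm. Partial Differential Equations 18 (1993), 1213–1217.

[F] A. Figalli, *The Monge–Ampère Equation and Its Applications*, European Mathematical Society, 2017.

[H] A. J. Hoffman, *On approximate solutions of systems of linear inequalities*, J. Res. Nat. Bur. Standards 49 (1952), 263–265.

[HTW] G. Huang, L. Tang and X.-J. Wang, *Regularity of free boundary for the Monge–Ampère obstacle problem*, arXiv:2111.10575.

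[JTX1] T. Jin, X. Tu and J. Xiong, *Regularity and classification of the free boundary for a Monge–Ampère obstacle problem*, arXiv:2504.21253.

[JTX2] T. Jin, X. Tu and J. Xiong, *Sharp global Alexandrov estimates and entire solutions of Monge–Ampère equations*, arXiv:2602.06477.

[JX] T. Jin and J. Xiong, *Solutions of some Monge–Ampère equations with isolated and line singularities*, arXiv:1212.4206.

[Mc] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997), 153–179.

[M] C. Mooney, *Solutions to the Monge–Ampère equation with polyhedral and Y-shaped singularities*, arXiv:2004.06696.

[MR] C. Mooney and A. Rakshit, *Singular structures in solutions to the Monge–Ampère equation with point masses*, arXiv:2204.11365.

[RS] A. Rakshit and A. Sen, *Solutions to Monge–Ampère equations with low codimensional singularities*, arXiv:2605.19142.

[S] O. Savin, *The obstacle problem for Monge Ampere equation*, Calc. Var. Partial Differential Equations 22 (2005), 303–320.
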